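\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\overline D}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Exact asymptotics of empirical measures in $\infty$-transportation distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the leading order of the $\infty$-transportation distance between a density and the empirical measure of an i.i.d.\ sample. In dimension $d\ge3$, for positive continuous densities on $C^1$ domains and convex polytopes, the distance is almost surely equal to the covering radius of the sample for all large sample sizes. In the plane we find the limit for every Lipschitz domain and positive continuous density, in terms of the constant recently obtained for the uniform measure on a square. For general densities bounded above and below on Lipschitz domains the limit need not exist, and for $d\ge3$ we give an explicit deterministic equivalent.
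\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^d$, $d\ge2$, be bounded and open. For measures $\mu,\mu'$ on $\cD$ of equal finite mass, the \emph{$\infty$-transportation distance} $d_\infty(\mu,\mu')$ is the least $r$ such that some coupling of $\mu$ and $\mu'$ is supported in $\{|x-y|\le r\}$. Throughout, $\nu=\rho\,dx$ is a probability measure on $D$, and
\begin{equation}\label{H}
D\text{ is connected with Lipschitz boundary},\qquad 1/\lambda\le\rho\le\lambda .
\end{equation}
Let $X_1,X_2,\dots$ be i.i.d.\ with law $\nu$, let $\nu_n=\frac1n\sum_{i\le n}\delta_{X_i}$, and put
\[
s_n=\frac{(\ln n)^{3/4}}{n^{1/2}}\quad\text{if }d=2,\qquad s_n=\Big(\frac{\ln n}{n}\Big)^{1/d}\quad\text{if }d\ge3 .
\]
Garc\'ia Trillos and Slep\v{c}ev \cite[Theorem 1.1]{GTS} proved that for each $\alpha>2$
\begin{equation}\label{GTS}
\PP\big(d_\infty(\nu,\nu_n)>Cs_n\big)=O(n^{-\alpha/2}),\qquad C=C(\alpha,D,\lambda).
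\end{equation}
Our aim is to replace this bound by exact asymptotics. The planar answer involves a constant $c_*\in(0,\infty)$ due to Cheng, Otto, Palmieri and Wachtel \cite[Theorem 1]{COPW}, who showed that
\begin{equation}\label{COPW}
\E\, d_\infty(\nu,\nu_n)/s_n\to c_*\qquad\text{if $\nu$ is uniform on }(0,1)^2 .
\end{equation}
We write $\omega_d$ for the volume of the unit ball.

\begin{theorem}\label{limit}
Assume \eqref{H} and let $\rho$ be continuous on $\cD$. The following limits hold almost surely.
\begin{enumerate}
\item[(i)] If $d=2$, then
\[
\frac{d_\infty(\nu,\nu_n)}{s_n}\to \frac{c_*}{\sqrt{\min_{\cD}\rho}} .
\]
\item[(ii)] If $d\ge3$ and $\partial D$ is of class $C^1$, then
\[
\frac{n\,d_\infty(\nu,\nu_n)^d}{\ln n}\to\frac1{\omega_d}\max\Big\{\frac1{\min_{\cD}\rho},\ \frac{2-2/d}{\min_{\partial D}\rho}\Big\}.
\]
\item[(iii)] If $d\ge3$ and $\cD$ is a convex polytope, then
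\[
\frac{n\,d_\infty(\nu,\nu_n)^d}{\ln n}\to\max_F\frac{\dim F}{d\,v_F\min_F\rho}.
\]
Here $F$ runs over the faces, including $\cD$, and $v_F$ is the volume of the part of the unit ball in the tangent cone at a relative interior point of $F$.
\end{enumerate}
\end{theorem}

For $d\ge3$ these limits come from an identity. Let $R_n=\max_{x\in\cD}\min_{i\le n}|x-X_i|$ be the covering radius. Let $\nu_n'$ be the empirical measure of an independent sample $Y_1,\dots,Y_n$ from $\nu$, and let $H_n$ be the Hausdorff distance between the two samples. Clearly $d_\infty(\nu,\nu_n)\ge R_n$ and $d_\infty(\nu_n,\nu_n')\ge H_n$.

\begin{theorem}\label{identity}
In the setting of Theorem \ref{limit}(ii) or (iii):
\begin{enumerate}
\item[(i)] Almost surely, $d_\infty(\nu,\nu_n)=R_n$ for all large $n$. For a given $n$, equality fails with probability at most $C\exp(-c(\ln n)^{1-1/d})$.
\item[(ii)] $\PP\big(d_\infty(\nu_n,\nu_n')=H_n\big)\to1$.
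\end{enumerate}
\end{theorem}

Thus every limit law for $R_n$ holds for $d_\infty(\nu,\nu_n)$. For example, for the uniform measure on a $C^2$ domain of unit volume in $\R^3$, Penrose's theorem \cite[Theorem 3.1]{Pen} gives
\[
\PP\big(\pi n\,d_\infty(\nu,\nu_n)^3-\ln n-2\ln\ln n\le x\big)\to\exp\big(-2^{-4}\pi^{5/3}|\partial D|\,e^{-2x/3}\big).
\]
Part (ii) says that, as the connection radius grows, the bipartite random geometric graph acquires a perfect matching when its last isolated vertex disappears. The limit laws for $H_n$ are related to the two-sample coverage problem of \cite{HPY}.

We next assume nothing beyond \eqref{H}. Put $A^r=\{x\in\cD:\dist(x,A)\le r\}$ and
\[
I(a,b)=\int_a^b\ln\frac bu\,du=b-a-a\ln\frac ba,\qquad 0\le a\le b .
\]
With $w_n=n^{-1/d}\ln n$, let $J_n(x,r)$ be the infimum of $I(\nu(A),\nu(A^r))$ over nonempty compact sets $A\subset\{y\in\cD:|y-x|<w_n\}$. Define
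\[
\Phi_n(r)=n\int_De^{-nJ_n(x,r)}dx,\qquad r_n=\inf\{r>0:\Phi_n(r)\le1\}.
\]

\begin{theorem}\label{general}
If $d\ge3$ and \eqref{H} holds, then $d_\infty(\nu,\nu_n)/r_n\to1$ in probability.
\end{theorem}

One might hope that Theorem \ref{limit} holds, with some constant, under \eqref{H} alone. This is false in every dimension.

\begin{proposition}\label{counter}
For each $d\ge2$ there are $D$ and $\rho$ satisfying \eqref{H} for which $d_\infty(\nu,\nu_n)/s_n$ does not converge in probability. For $d=2$ the domain can be a square. For $d\ge3$ the density can be constant, and in addition $d_\infty(\nu,\nu_n)/R_n\not\to1$ in probability.
\end{proposition}

We do not determine the numerical value of $c_*$, and we do not prove a planar analogue of Theorem \ref{general}.

\subsection{Background.}
For the uniform measure on the cube, the order $s_n$ was found by Leighton and Shor \cite{LS} for $d=2$ and by Shor and Yukich \cite{SY} for $d\ge3$. The latter work builds on the dyadic scheme of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}. Both papers match the sample to a grid, which changes the distance by $O(n^{-1/d})$. The extension to \eqref{H} is \eqref{GTS}.

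For $d\ge3$ we know of no earlier proof that a limit exists, even on the cube. There Theorem \ref{limit}(iii) gives the constant in the Shor--Yukich theorem:
\[
d_\infty(\nu,\nu_n)\sim\Big(\frac{2^{d-1}\ln n}{d\,\omega_d\,n}\Big)^{1/d}.
\]
The constants in (ii) and (iii) were computed for $R_n$ by Penrose \cite[Section 4]{Pen}, for $C^2$ domains and convex polytopes. What is new here is that they govern the transportation distance. Theorem \ref{identity}(ii) is a geometric counterpart of the hitting time theorem for perfect matchings in random graphs \cite{BT}.

In the plane, \eqref{COPW} rests on the study of a random isoperimetric problem by Cheng, Otto and Palmieri \cite{COP} and of curves in a Brownian potential \cite{OPW,OP}. In the notation of \cite{COP}, $c_*=(2a^*/3)^{3/4}$. That paper also shows that its Gaussian problem has the same constant for the full perimeter and for the perimeter relative to a square, and suggests that smooth domains behave alike. We treat Lipschitz domains and variable densities by a comparison argument. From these works we use only \eqref{COPW}, and only in Theorem \ref{limit}(i) and its application in the Appendix.

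\subsection{Outline of the approach.}
By Strassen's theorem, $d_\infty(\nu,\nu_n)>r$ exactly when some set violates Hall's condition at radius $r$. For $d\ge3$ we show that the set can be taken of diameter $O(s_n)$. The proof combines a multiscale discrepancy bound with a contour count, in the spirit of the coarse-grained Peierls argument for the random field Ising model \cite{FFS}. A small set $A$ is violating with probability about $\exp(-nI(\nu(A),\nu(A^r)))$, which leads to Theorem \ref{general}. Under the hypotheses of Theorem \ref{identity}, the Brunn--Minkowski inequality shows that single points are the cheapest obstructions. This is done in Section \ref{high}.

In Section \ref{plane} we transfer a good coupling from one planar domain to another. We cut the coupling off with smooth bump functions. The drift created by the cutoff is removed by averaging over translations and a reflection, and convex concentration turns this average into a statement about a typical sample. The pieces are then glued along a Whitney decomposition. Whitney decompositions were used for quadratic matching in \cite{AGT}. The Appendix contains the proof of Proposition \ref{counter}.

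\subsection{Preliminaries and notation.}
Balls $B(x,r)$ are closed, $|A|$ is Lebesgue measure, and $V(x,r)=\nu(B(x,r))$. Constants $c,C>0$ may depend on $D$, $\rho$ and parameters already fixed. The sample size is always large. Strassen's theorem \cite{Str} states that
\begin{equation}\label{hall}
d_\infty(\mu,\mu')\le r\iff \mu(A)\le\mu'(A^r)\ \text{ for all compact }A\subset\cD .
\end{equation}

We use three standard properties of Lipschitz domains.
\begin{enumerate}
\item[(D1)] There is a truncated circular cone such that every $A\subset\cD$ of small diameter satisfies $A+\Gamma\subset\cD$ for some rotation $\Gamma$ of it. In particular $ct^d\le V(x,t)\le Ct^d$ for $x\in\cD$ and $t\le\diam D$.
\item[(D2)] For Lipschitz $f$ and $t>0$,
\[
\iint_{x,y\in D,\ |x-y|\le t}|f(x)-f(y)|\,dx\,dy\le Ct^{d+1}\int_D|\nabla f| .
\]
This follows from the extension theorem and the Poincar\'e inequality in $W^{1,1}$.
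\item[(D3)] There is $K\ge4$ such that, for $x\in\cD$ and small $t$, the shell $\{y\in\cD:t\le|y-x|\le4t\}$ lies in a connected subset of $\{y\in\cD:t/K\le|y-x|\le Kt\}$. This holds in a half-space and is preserved by bi-Lipschitz charts.
\end{enumerate}

The function $I$ is $1$-homogeneous, increases in $b$, and satisfies
\begin{equation}\label{Iprop}
(\sqrt b-\sqrt a)^2\le I(a,b)\le\frac{(b-a)^2}b,\qquad I(a,b)\ge I(a,a')+I(a',b)\quad(a\le a'\le b).
\end{equation}
If $\nu(A)\le a\le b\le\nu(U)$, Chernoff's method gives
\begin{equation}\label{chernoff}
\begin{gathered}
\PP(\nu_n(U)\le a)\le e^{-nI(a,b)},\qquad \PP(\nu_n(A)\ge b)\le e^{-nI(a,b)},\\
\PP(\nu_n(A)\ge\nu_n'(U))\le e^{-n(\sqrt b-\sqrt a)^2}.
\end{gathered}
\end{equation}
Conversely, if $\nu(U)=b$ and $2\le na\le nb\le(\ln n)^C$, Stirling's formula applied to the value $\lceil na\rceil-1$ of $n\nu_n(U)$ gives
\begin{equation}\label{stirling}
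\PP(\nu_n(U)<a)\ge n^{-o(1)}e^{-nI(a,b)} .
\end{equation}
Finally, multinomial counts are negatively associated \cite{JP}. Hence, for disjoint sets $U_j$,
\begin{equation}\label{NA}
\PP\big(\nu_n(U_j)\ge a_j\text{ for all }j\big)\le\exp\Big(-\sum_j\PP(\nu_n(U_j)<a_j)\Big).
\end{equation}

\section{The matching results for $d\ge3$.}\label{high}

We first reduce \eqref{hall} to small sets. This requires only \eqref{H}.

\begin{proposition}\label{local}
For each $\kappa\in(0,1)$ there is $M$ such that the following holds with probability $1-O(n^{-2})$, simultaneously for all $r\in[\kappa s_n,s_n/\kappa]$ and $\mu\in\{\nu,\nu_n'\}$. If
\begin{equation}\label{lochall}
\nu_n(A)\le\mu(A^r)\quad\text{and}\quad\mu(A)\le\nu_n(A^r)
\end{equation}
for all compact $A\subset\cD$ with $\diam A\le Ms_n$, then $d_\infty(\mu,\nu_n)\le r$.
\end{proposition}

\begin{proof}
\emph{Step 1. Partitions.} Put $h=\kappa s_n/4$ and $h_k=10^kh$. Let $\mathcal P_{-1}$ be the partition of $\cD$ into points. Given $\mathcal P_{k-1}$, take a maximal $4h_{k-1}$-separated set $Z\subset\cD$ and mark a point in each member of $\mathcal P_{k-1}$. Merge the members whose marks have the same nearest point in $Z$, breaking ties in a fixed order. The resulting partition $\mathcal P_k$ has members of diameter at most $h_k$. Each contains the part of $\cD$ in an open ball of radius $h_{k-1}$ about a point of $Z$, so its measure is comparable to $h_k^d$. We stop when the partition is trivial.

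Call the members of $\mathcal P_0$ \emph{cells}, and call two cells adjacent if their distance is at most $h$. This graph is connected, has bounded degree, and has at most $n$ vertices. For a union of cells $E$, let $\partial_hE$ consist of the cells outside $E$ adjacent to a cell in $E$. We use the same symbol for their union, and write $m(E)$ for their number. Say that $E$ is \emph{thick} if every cell of $\partial_hE$ has at least $m_0$ cells of $\partial_hE$ within distance $M_0h$. The constants $m_0,M_0$ are chosen below.

\emph{Step 2. Discrepancy of thick sets.} We claim that there is $m_0$ such that, for any fixed $M_0$, with probability $1-O(n^{-2})$ all thick sets satisfy
\begin{equation}\label{thick}
|\nu_n(E)-\nu(E)|\le\tfrac14\nu(\partial_hE),\qquad \nu_n(\partial_hE)\ge\tfrac12\nu(\partial_hE).
\end{equation}
Let $\xi=\nu_n-\nu$ and $m=m(E)$. The case $m=0$ is trivial. By Bernstein's inequality, with probability $1-O(n^{-2})$,
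\begin{equation}\label{boxes}
|\xi(Q)|\le C10^{-kd/2}\nu(Q)\qquad\text{for all }k\ge0,\ Q\in\mathcal P_k .
\end{equation}
Let $P_k$ be the conditional expectation under $\nu$ given $\mathcal P_k$. The function $f=(1-\dist(\cdot,E)/h)_+$ equals $1_E$ off $\partial_hE$, and $\int_D|\nabla f|\le Cmh^{d-1}$. By (D2), $\|f-P_kf\|_{L^1(\nu)}\le Ch_k\int_D|\nabla f|$. Therefore
\[
\|1_E-P_k1_E\|_{L^1(\nu)}\le C10^kmh^d .
\]
The function $(P_j-P_{j+1})1_E$ is constant on the members of $\mathcal P_j$, and $\xi$ annihilates constants. Thus \eqref{boxes} implies, for every $E$,
\[
|\xi(P_k1_E)|\le C\sum_{j\ge k}10^{j(1-d/2)}mh^d .
\]
Since $d>2$, we can fix $k$ so that this is at most $\frac18\nu(\partial_hE)$.

The remainder $g=1_E-P_k1_E$ satisfies $|g|\le1$ and $\int g^2d\nu\le Cmh^d$. By Bernstein's inequality, each of the events $|\xi(g)|>\frac18\nu(\partial_hE)$ and $\nu_n(\partial_hE)<\frac12\nu(\partial_hE)$ has probability at most $2n^{-c_0m}$. Here $c_0$ does not depend on $m_0$ or $M_0$.

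We now count the thick sets with $m(E)=m\ge m_0$. A maximal family of cells of $\partial_hE$ with mutual distances greater than $(2M_0+1)h$ has at most $m/m_0$ members. Every cell of $\partial_hE$ lies within that distance of a member. Moreover, $E$ is a union of components of the graph with $\partial_hE$ deleted, and there are at most $Cm$ components. So there are at most $n^{m/m_0}C(M_0)^m$ sets. Taking $m_0\ge6/c_0$ and summing over $m\ge m_0$ proves the claim. It applies equally to $\nu_n'$.

\emph{Step 3. A minimal violating set.} Work on the event of Step 2 for both samples. Assume \eqref{lochall} for small sets, and suppose that $d_\infty(\mu,\nu_n)>r$. Then
\[
\Delta(A):=\mu(A^r)-\nu_n(A)<0
\]
for some compact $A$. Let $E=E(A)$ be the union of the cells meeting $A$, and choose such an $A$ with $m(E)$ minimal. Since $E\cup\partial_hE\subset A^{3h}\subset A^r$, we have
\[
0>\Delta(A)\ge\mu(E)+\mu(\partial_hE)-\nu_n(E).
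\]
By \eqref{thick}, $E$ is not thick. So some cell $Q_0$ of $\partial_hE$ has fewer than $m_0$ cells of $\partial_hE$ within distance $M_0h$. Fix $x\in Q_0$.

Put $t_j=10(3K^2)^js_n/\kappa$ for $1\le j\le m_0$. Choose $M_0$ and $M$ with $M_0h\ge Kt_{m_0}$ and $Ms_n\ge2t_{m_0}$. A cell meets at most one of the annuli $\{t_j/K\le|y-x|\le Kt_j\}$, so one of them, with $t_j=t$ say, misses $\partial_hE$. The cells meeting a connected set form a connected subgraph. By (D3), the shell $S=\{y\in\cD:t\le|y-x|\le4t\}$ is therefore either disjoint from $E$ or contained in $E$. Note that $t\ge10r$.

If $S\cap E=\emptyset$, put $A'=A\setminus B(x,2t)$. This set is compact, and
\[
\Delta(A)=\Delta(A')+\Delta(A\cap B(x,t))\ge\Delta(A')
\]
by \eqref{lochall}.

If $S\subset E$, put $A'=A\cup(\cD\cap B(x,3t))$. Since $S\subset A^r$, the set $U=(A')^r\setminus A^r$ lies in $B(x,t)$. For compact $F\subset U$ we have $F^r\subset A'\setminus A$, so \eqref{lochall} gives $\mu(F)\le\nu_n(A')-\nu_n(A)$. By inner regularity the same bound holds for $\mu(U)$. Again $\Delta(A')\le\Delta(A)$.

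In both cases, the cells meeting $B(x,4t)$ lie all inside or all outside $E(A')$. The sets $E(A')$ and $E(A)$ agree on the cells that meet $\{|y-x|\ge t\}$. Hence $\partial_hE(A')\subset\partial_hE(A)\setminus\{Q_0\}$, contradicting minimality.
\end{proof}

\begin{lemma}\label{geom}
Let $t>0$ be small, let $x,y\in\cD$, and let $A\subset\cD$ be nonempty, compact and of small diameter. Then
\begin{gather}
I(\nu(A),\nu(A^t))\ge ct^d,\label{iso}\\
\nu(B(x,t)\cup B(y,t))\ge\min\{V(x,t),V(y,t)\}+ct^{d-1}\min\{|x-y|,t\}.\label{two}
\end{gather}
\end{lemma}

\begin{proof}
By (D1) and the Brunn--Minkowski inequality, $|A^t|^{1/d}\ge|A|^{1/d}+ct$. With $a=\nu(A)$ and $b=\nu(A^t)$, this gives $b-a\ge ctb^{1-1/d}$ and $b\ge ct^d$. Now \eqref{Iprop} yields $I(a,b)\ge(b-a)^2/(4b)\ge ct^d$.

For \eqref{two} it suffices to bound from below the volume of $B(x,t)\triangle B(y,t)$ inside a cone at $x$ given by (D1). Rescale so that $x=0$, $t=1$, and the cone $\Gamma$ has radius $2$. The function $v\mapsto|\Gamma\cap(B(0,1)\triangle B(v,1))|$ is continuous, positive for $v\neq0$, and constant for $|v|>3$. Near $0$ it equals $\int_{\Gamma\cap S^{d-1}}|e\cdot v|\,de+O(|v|^2)$. So it is at least $c\min\{|v|,1\}$.
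\end{proof}

\subsection{General domains and densities.}

\begin{proof}[Proof of Theorem \ref{general}]
The function $J_n$ is upper semicontinuous in $x$ and nondecreasing in $r$. By \eqref{iso} and the choice $A=\{x\}$, it is comparable to $r^d$ for small $r$. Hence $r_n$ is comparable to $s_n$. Fix a small $\eps>0$ and put $t=\eps r_n$.

\emph{Upper bound.} Let $r=r_n+t$, so that $\Phi_n(r)\le1$. Suppose that $d_\infty(\nu,\nu_n)>r+2t$. Outside an event of probability $O(n^{-2})$, some $A$ with $\diam A\le Ms_n$ violates \eqref{lochall}, with $\mu=\nu$, at radius $r+2t$. Take a grid of closed cubes of diameter $t$, and let $\tilde A$ be the part of $\cD$ in the cubes meeting $A$. Then $\tilde A$ violates \eqref{lochall} at radius $r+t$.

By \eqref{Iprop} and \eqref{iso},
\[
I(\nu(\tilde A),\nu(\tilde A^{r+t}))\ge I(\nu(\tilde A),\nu(\tilde A^r))+ct^d .
\]
By \eqref{chernoff}, a given $\tilde A$ is thus violating with probability at most $2n^{-c}e^{-nJ_n(x,r)}$, for every $x\in\tilde A^{s_n}$. Average over these $x$, which fill a volume of at least $1/n$. Each $x$ is used by boundedly many sets $\tilde A$. The total probability is at most $Cn^{-c}\Phi_n(r)\to0$.

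\emph{Lower bound.} Let $r=r_n-t$, so that $\Phi_n(r)>1$. Tile $\R^d$ by cubes of side $4w_n$. In each cube meeting $D$ choose a point $x_j\in D$ and a competitor $A_j$ for $J_n(x_j,r)$ whose value is within $1/n$ of the infimum of $J_n(\cdot,r)$ over the cube. Keeping the best of the $2^d$ parity classes of cubes, we obtain disjoint sets $A_j^r$ with
\[
\sum_je^{-nI(\nu(A_j),\nu(A_j^r))}\ge c(\ln n)^{-d}.
\]
Put $a_j=\nu(A_j^t)$ and $b_j=\nu(A_j^r)$. By \eqref{Iprop} and \eqref{iso}, $\sum_je^{-nI(a_j,b_j)}\ge n^c$. By \eqref{stirling} and \eqref{NA}, with probability tending to one some $j$ satisfies $\nu_n(A_j^r)<\nu(A_j^t)$. Since $(A_j^t)^{r-t}\subset A_j^r$, this forces $d_\infty(\nu,\nu_n)>r-t$.
\end{proof}

\subsection{Smooth domains and convex polytopes.}
We now assume the hypotheses of Theorem \ref{identity}. They enter through the next lemma.

\begin{lemma}\label{BM}
Given $\eps,M>0$, there are $\gamma,C>0$ such that the following holds for small $r$. If $A\subset\cD$ is compact and $\eps r\le\diam A\le Mr$, then some $y\in A^{Cr}$ satisfies
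\[
\big(\sqrt{\nu(A^r)}-\sqrt{\nu(A)}\big)^2\ge V(y,r)+\gamma r^d .
\]
\end{lemma}

\begin{proof}
If $\nu(A)\le\eps_1r^d$ with $\eps_1$ small enough, apply \eqref{two} to the endpoints of a diameter of $A$. Suppose then that $\nu(A)>\eps_1r^d$. We find $y\in A^{Cr}$ and a compact set $G\subset B(0,r)$ with
\[
A+G\subset\cD,\qquad |G|\ge|B(y,r)\cap D|-o(r^d),
\]
uniformly in $A$. If $\dist(A,\partial D)>r$, take $y\in A$ and $G=B(0,r)$. Otherwise there are two cases.

If $\partial D$ is $C^1$, take $y\in\partial D\cap A^r$ and let $e$ be the inner normal at $y$. Take $G=\{v\in B(0,r):v\cdot e\ge\eta|v|\}$. Here $\eta=o(1)$ bounds the slope of $\partial D$ over its tangent plane at $y$, within distance $Cr$ of $y$.

If $\cD=\{x:e_i\cdot x\ge c_i\text{ for all }i\}$ is a polytope, let $\mathcal I$ index the bounding hyperplanes within distance $r$ of $A$. For small $r$ they have a common point in $\cD$, by compactness. By Hoffman's error bound for linear inequalities \cite{Hof}, they have one, $y$, within distance $Cr$ of $A$. Take $G=\{v\in B(0,r):e_i\cdot v\ge0\text{ for }i\in\mathcal I\}$.

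The Brunn--Minkowski inequality and the continuity of $\rho$ now give
\[
\nu(A^r)^{1/d}\ge\nu(A)^{1/d}+V(y,r)^{1/d}-o(r).
\]
The numbers $p=\nu(A)^{1/d}/r$ and $q=V(y,r)^{1/d}/r$ range over a compact subset of $(0,\infty)$. Since $d>2$, we have $(p+q)^{d/2}-p^{d/2}>q^{d/2}$, with a uniform gap. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{identity}]
Let $N$ be large, $L=\ln N$, and $N'=N+\lfloor N/L\rfloor$. For (i) we treat all $n\in[N,N']$ at once and put $\theta=e^{\sqrt L}$. For (ii) we take $n=N$ and $\theta=\sqrt L$. Choose $r$ so that
\begin{equation}\label{defr}
N\int_De^{-NV(x,r)}dx=\theta .
\end{equation}
Then $Nr^d$ is comparable to $L$. The quantity $NV(x,r)$ changes by $O(1)$ when $x$ and $r$ change by $O(r/L)$. Hence every $r/L$-separated set $Z\subset\cD$ satisfies
\begin{equation}\label{net}
\sum_{z\in Z}e^{-NV(z,r)}\le CL^{d-1}\theta .
\end{equation}
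By \eqref{GTS}, $R_n$ and $H_n$ are at most $Cs_n$ with probability $1-O(n^{-2})$. Fix $\kappa$ with $\kappa s_n\le r$ and $C\le1/\kappa$, and take $M$ from Proposition \ref{local}. Let $\eps>0$ be a small constant, as required in Steps 2 and 3.

\emph{Step 1. Sets with $\eps r\le\diam A\le Ms_N$.} We show that, with probability $1-O(N^{-c})$, all these sets satisfy \eqref{lochall} at radius $r$ for all $n$ under consideration.

Enlarge $A$ to $\tilde A$ as in the preceding proof, using cubes of diameter $\delta r$. Put $r'=(1-\delta)r$, so that $\tilde A^{r'}\subset A^r$. Let $a=\nu(\tilde A)N'/N$ and $b=\nu(\tilde A^{r'})$. Apply Lemma \ref{BM} at radius $r'$. Its constants do not depend on $\delta\le1/2$, so for small fixed $\delta$ we get $a<b$ and
\[
(\sqrt b-\sqrt a)^2\ge V(y,r)+cr^d,\qquad y=y(\tilde A)\in\tilde A^{Cr}.
\]
In case (i), a violation implies $\nu_N(\tilde A^{r'})\le a$ or $\nu_{N'}(\tilde A)\ge bN/N'$. In case (ii), it implies $\nu_N(\tilde A)\ge\nu_N'(\tilde A^{r'})$, or the same with the samples exchanged. By \eqref{Iprop} and \eqref{chernoff}, each event has probability at most $N^{-c}e^{-NV(y,r)}$. A ball of radius $r$ contains $y(\tilde A)$ for boundedly many $\tilde A$. Summing with \eqref{net} proves the assertion.

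\emph{Step 2. Proof of (i).} First we show that $R_{N'}>r$ with high probability. Tile $\R^d$ by cubes of side $3r$, minimize $V(\cdot,r)$ over the part of $\cD$ in each, and keep the best parity class. By \eqref{defr}, this gives disjoint balls $B(x_j,r)$ with $\sum_je^{-NV(x_j,r)}\ge c\theta/L$. The $j$th ball misses $X_1,\dots,X_{N'}$ with probability at least $ce^{-NV(x_j,r)}$. By \eqref{NA},
\begin{equation}\label{Rlow}
\PP(R_{N'}\le r)\le e^{-c\theta/L}.
\end{equation}

Now consider nonempty $A$ with $\diam A\le\eps r$. We have $\nu(A^r)\ge c_1r^d$, and $A$ lies in one of at most $N$ fixed balls of radius $2\eps r$. The probability that one of these balls contains $c_1Nr^d$ of the first $N'$ points is at most $N(C\eps^d)^{cL}$. This is at most $1/N$ for small $\eps$. Off this event, $\nu_n(A)\le\nu(A^r)$.

Suppose next that $\nu(A)>\nu_n(A^r)$ and $\nu(A)\ge1/N'$. Then $\diam A\ge cL^{-1/d}r$. Fix a maximal $r/L$-separated set $Z$, and choose $z,z'\in Z$ within $r/L$ of the endpoints of a diameter of $A$. Put $\sigma=|z-z'|/r$, so that $cL^{-1/d}\le\sigma\le2\eps$. The set
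\[
U=B(z,r-r/L)\cup B(z',r-r/L)
\]
contains at most $N'\nu(A)\le k:=C\sigma^dL$ of the first $N$ points. Order $z,z'$ so that $V(z,r)\le V(z',r)$. By \eqref{two},
\[
NV(z,r)+c\sigma L-C\le N\nu(U)\le CL .
\]
By \eqref{chernoff}, for a given pair this event has probability at most
\[
e^{-N\nu(U)}\Big(\frac{eN\nu(U)}k\Big)^k\le C\exp\big(-NV(z,r)-c\sigma L+C\sigma^d\ln(1/\sigma)L\big).
\]
For small $\eps$ this is at most $C\exp(-NV(z,r)-cL^{1-1/d})$. Each $z$ belongs to at most $CL^d$ pairs. By \eqref{net}, and since $1-1/d>1/2$, the total probability is at most $C\exp(-cL^{1-1/d})$.

Discard all these exceptional events, and those of Proposition \ref{local} and \eqref{GTS} for $n\in[N,N']$. Then $r<R_n\le s_n/\kappa$. We have verified \eqref{lochall} at radius $r$, hence at radius $R_n$, with one exception: its second inequality for sets with $\nu(A)<1/N'$. For those sets, $\nu_n(A^{R_n})\ge1/n>\nu(A)$ by the definition of $R_n$. Proposition \ref{local} gives $d_\infty(\nu,\nu_n)=R_n$ for all $n\in[N,N']$.

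The discarded events have probability at most $C\exp(-cL^{1-1/d})$. Along the sequence $N_{j+1}=N_j'$, the number $\ln N_j$ is comparable to $\sqrt j$. The probabilities are therefore summable, which proves (i).

\emph{Step 3. Proof of (ii).} Let $\mathcal U$ be the $\nu$-measure of the set of $x$ for which $B(x,r)$ contains no $Y_i$. By \eqref{defr}, $n\E\,\mathcal U\ge c\theta$. Emptiness of disjoint balls is negatively correlated. By \eqref{two} and \eqref{defr},
\begin{equation}\label{pairs}
\operatorname{Var}(n\mathcal U)\le Cn^2\iint_{D\times D} e^{-nV(x,r)}e^{-cL|x-y|/r}dx\,dy\le CL^{1-d}\theta .
\end{equation}
So $n\mathcal U\to\infty$ in probability. With probability tending to one, some $X_i$ falls in the uncovered set, and then $H_n>r$.

Assume $H_n>r$, and suppose that $\nu_n(A)>\nu_n'(A^{H_n})$ for some $A$ with $\diam A\le\eps r$. We may take $A\subset\{X_1,\dots,X_n\}$. By the definition of $H_n$, it has at least two points. Let $x,y$ be the endpoints of a diameter, and put $\sigma=|x-y|/r$ and $U=B(x,r)\cup B(y,r)$. If $U$ contains $j$ of the $Y_i$, then $B(x,\sigma r)$ contains at least $j-1$ of the $X_i$ besides $x$ and $y$. Given the positions of these two sample points, the probability of this is at most
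\[
e^{-n\nu(U)}\Big(1+\sum_{j\ge1}\frac{(CL)^j}{j!}\frac{(CL\sigma^d)^{j-1}}{(j-1)!}\Big)\le CL\exp\big(-n\nu(U)+CL\sigma^{d/2}\big).
\]
Since $d>2$, for small $\eps$ the term $CL\sigma^{d/2}$ is absorbed by the gain $cL\sigma$ in \eqref{two}. Integrating as in \eqref{pairs}, the expected number of such pairs is at most $CL^{2-d}\theta\to0$. The same holds with the samples exchanged. Together with Step 1, this verifies \eqref{lochall} at radius $H_n$, and Proposition \ref{local} proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}(ii) and (iii)]
By Theorem \ref{identity} it suffices to find the limit for $R_n$. For convex polytopes, the limit in (iii) is Penrose's strong law \cite[Section 4]{Pen}. His law for smooth domains assumes a $C^2$ boundary, so we give the short argument for (ii).

Use the notation of Step 2. If $R_N>(1+2\delta)r$, then $B(z,(1+\delta)r)$ contains none of the first $N$ points for some $z\in Z$. By (D1) and \eqref{net}, this has probability $O(N^{-c})$. With \eqref{Rlow} and the Borel--Cantelli lemma, $R_n/r\to1$ almost surely, uniformly over $n\in[N_j,N_{j+1}]$.

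It remains to solve \eqref{defr}. At distance more than $r$ from $\partial D$ we have $V(x,r)\sim\rho(x)\omega_dr^d$. Everywhere $V(x,r)\ge(\frac12-o(1))\rho(x)\omega_dr^d$, with asymptotic equality within $r/L$ of $\partial D$. So for a radius with $N\omega_dr^d=\beta L$, the left side of \eqref{defr} is $N^{\chi(\beta)+o(1)}$, where
\[
\chi(\beta)=\max\Big\{1-\beta\min_{\cD}\rho,\ 1-\frac1d-\frac\beta2\min_{\partial D}\rho\Big\}.
\]
Since $\theta=N^{o(1)}$, the limit of $N\omega_dr^d/L$ is the zero of $\chi$. This is (ii).
\end{proof}

\section{The matching results for $d=2$.}\label{plane}

We identify absolutely continuous measures with their densities. For $g$ of mean zero on $D$, let
\[
\|g\|_*=\sup\Big\{\int_Dfg: f\text{ Lipschitz},\ \int_D|\nabla f|\le1\Big\}.
\]
The Sobolev--Poincar\'e inequality gives $\|g\|_*\le C\|g\|_{L^2}$. The next lemma is a rough form, valid on Lipschitz domains, of the linearization in \cite[Proposition 1]{COPW}.

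\begin{lemma}\label{flux}
Let $g_1,g_2$ be densities on $D$ of equal mass. If both are at least $a>0$, then $d_\infty(g_1,g_2)\le\|g_1-g_2\|_*/a$. If both are at most $b$, then $\|g_1-g_2\|_*\le C(D)\,b\,d_\infty(g_1,g_2)$.
\end{lemma}

\begin{proof}
For compact $A$, put $f=(1-\dist(\cdot,A)/r)_+$. Then
\begin{align*}
\int_{A^r}g_2-\int_Ag_1&=\int_{A^r\setminus A}\big((1-f)g_2+fg_1\big)+\int_Df(g_2-g_1)\\
&\ge|A^r\setminus A|\,\big(a-\|g_1-g_2\|_*/r\big).
\end{align*}
The first claim follows from \eqref{hall}. For the second, let $r=d_\infty(g_1,g_2)>0$ and $|x-y|\le r$. Bound $|f(x)-f(y)|$ by the mean of $|f(x)-f(z)|+|f(z)-f(y)|$ over $z\in B(x,r)\cap D$. Integrate against an optimal coupling and use (D1) and (D2).
\end{proof}

On a square $Q$ of side $\ell$ we also use the norm
\[
\|g\|_Q=\sup\Big\{\int_Qfg:\int_Q\big(|\nabla f|+|f|/\ell\big)\le1\Big\}.
\]
The definition and the Sobolev and Poincar\'e inequalities give the following, where $f_Q$ denotes the mean of $f$ on $Q$:
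\begin{equation}\label{norm1}
\begin{gathered}
\|g\|_Q\le C\|g\|_{L^2(Q)},\qquad \|g\|_Q\le\ell\|g\|_\infty,\qquad\Big|\int_Qg\Big|\le\ell\|g\|_Q,\\
\Big|\int_Q(f-f_Q)g\Big|\le C\|g\|_Q\int_Q|\nabla f| .
\end{gathered}
\end{equation}
If $Q$ is divided into $k^2$ equal squares $q$, then
\begin{equation}\label{norm2}
\|g\|_Q\le C\frac\ell k\|g\|_\infty+\ell\max_q|g_q| .
\end{equation}
If $\phi$ is supported in $Q\subset Q'$, with $|\phi|\le1$ and $|\nabla\phi|\le C/\ell$, then
\begin{equation}\label{norm3}
\|\phi g\|_Q\le C\|g\|_{Q'} .
\end{equation}

Put $s=s_n$, $\vartheta=(\ln n)^{-1/16}$ and $t=\vartheta^3s$. Let $h$ be the power of $2$ in $(\vartheta s/2,\vartheta s]$. Both $nh^2$ and $nt^2$ are at least $(\ln n)^{9/8}$. We say that an event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-p})$ for every $p$. All such bounds below are uniform in the squares considered.

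In this section \emph{cells} are the squares of the grid $h\mathbb Z^2$, and a bar denotes the density obtained by averaging over cells. Let $\tau$ be comparable to $n$ and let $g$ be bounded. For a Poisson process of intensity $\tau g$, let $\mu$ be its counting measure divided by $\tau$, and put $\zeta_g=\bar\mu-\bar g$. Bernstein's inequality gives
\begin{equation}\label{sup}
\|\zeta_g\|_\infty\le Ct/h\le C\vartheta^2\qquad\text{w.o.p.}
\end{equation}
When $g=1$ we write $u^\tau$ for $\bar\mu$.

\begin{lemma}\label{conc}
Let $Q$ be a square of side at most $1$ made of cells, and let $\mathcal K$ be a convex set of cellwise constant functions on $Q$. Suppose that $cn\le\tau\le\tau'\le Cn$ and $\PP(u^\tau\in\mathcal K)\ge n^{-5}$. Then $\dist_{L^2}(u^{\tau'},\mathcal K)\le h$ w.o.p.
\end{lemma}

\begin{proof}
We use Talagrand's inequality \cite[Theorem 1.4]{Tal}. Let $\eta_i$ be independent, and let $Z=\sup_f\sum_if(\eta_i)$ over a countable class with $|f|\le U$ and $\E\sup_f\sum_if(\eta_i)^2\le v$. Then
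\[
\PP(|Z-\E Z|\ge x)\le C\exp\Big(-\frac{x}{CU}\ln\Big(1+\frac{xU}v\Big)\Big).
\]
Let $\mathbf N=(N_j)$ be the vector of cell counts. The variable $Z=\tau h\dist_{L^2}(u^\tau,\mathcal K)$ is the Euclidean distance from $\mathbf N$ to a convex set. Hence $Z=\sup_e(e\cdot\mathbf N-c_e)$, over countably many $e$ with $|e|\le1$.

Restrict first to finitely many $e$. As $k\to\infty$, the vector $\mathbf N$ is the limit in total variation, with bounded second moments, of sums of $k$ i.i.d.\ vectors $\eta_i$, each zero or a coordinate vector. Apply the inequality to $f(\eta)=e\cdot\eta-c_e/k$. For large $k$ we can take $U=2$ and $v=C\tau h^2$, since $\E\max_jN_j\le\ln\sum_j\E e^{N_j}\le C\tau h^2$. Let $k\to\infty$ and then exhaust the vectors $e$. We obtain
\[
\PP(|Z-\E Z|\ge\tau h^2/3)\le Ce^{-c\tau h^2}.
\]
The hypothesis therefore forces $\E\dist_{L^2}(u^\tau,\mathcal K)\le h/3$. Realize $u^\tau$ by thinning, so that $\E(u^\tau\mid u^{\tau'})=u^{\tau'}$. By Jensen's inequality the same bound on the mean holds for $u^{\tau'}$. Concentration at intensity $\tau'$ finishes the proof.
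\end{proof}

\begin{lemma}\label{noise}
Let $Q_1$ be a unit square made of cells, let $\eps\in(0,1)$ be fixed, and let $0\le g\le\eps^2$ on $Q_1$. Then $\|\zeta_g\|_{Q_1}\le C\eps s$ w.o.p., with $C$ independent of $\eps$.
\end{lemma}

\begin{proof}
Suppose first that $g=\eps^2$, and let $b$ be the mass of $\mu$. W.o.p.\ $|b-\eps^2|\le t$ and $\bar\mu\le2\eps^2$. The Leighton--Shor bound holds w.o.p.\ \cite[Section 2.2]{GTS}. Conditioning on the number of points, it gives $d_\infty(\bar\mu,b\,dx)\le Cs/\eps$. By Lemma \ref{flux}, $\|\zeta_{\eps^2}\|_{Q_1}\le C\eps s$ w.o.p.

By the Cauchy--Schwarz inequality, the convex function $(\|\cdot\|_{Q_1}-C\eps s)_+$ of $\zeta_{\eps^2}$ has mean $O(n^{-p})$ for every $p$. For general $g$, the field $\zeta_{\eps^2}$ is distributed as $\zeta_g$ plus an independent centered field. Jensen's and Markov's inequalities give the claim, with $2C$ in place of $C$.
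\end{proof}

We can now compare any two domains.

\begin{proposition}\label{compare}
Let $(D,\rho)$ and $(\tilde D,\tilde\rho)$ satisfy \eqref{H} in the plane. Let the densities be continuous up to the boundary, with minima $m$ and $\tilde m$. Fix $\kappa,\eps>0$ and $\delta\in(0,\frac12)$. Suppose that
\[
(1+\delta)\tilde m\tilde n\le mn\le2\tilde m\tilde n,\qquad r\le\kappa s_n,\qquad\PP\big(d_\infty(\tilde\nu,\tilde\nu_{\tilde n})\le r\big)\ge n^{-3}.
\]
Then $d_\infty(\nu,\nu_n)\le r+\eps s_n$ w.o.p.
\end{proposition}

\begin{proof}
It suffices to obtain $r+C\eps s$ for small $\eps$. In this proof $C$ and $C_0$ do not depend on $\eps$, while $C_\eps$ may. A Poisson variable with integer mean comparable to $n$ equals its mean with probability at least $cn^{-1/2}$. We use this to pass between samples and Poisson processes.

\emph{Step 1. A coupling on a small square.} Choose a dyadic square $S$ of side $\ell_S\le1$, compactly contained in $\tilde D$, such that
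\[
m_1:=\sup_S\tilde\rho\le(1+\delta)\tilde m,\qquad g:=(m_1-\tilde\rho)1_S\le\eps^2 .
\]
Put $\tau=m_1\tilde n\le mn$. Take a Poisson process of intensity $\tilde n\tilde\rho$ and an independent one of intensity $\tilde ng$. On $S$ their union is homogeneous of intensity $\tau$. Let $u=u^\tau$ be its averaged density.

With probability at least $cn^{-7/2}$, the first process has $\tilde n$ points and its empirical measure is within distance $r$ of $\tilde\nu$. Add $g\,dx$ to both measures, divide by $m_1$, and average the first over the cells of $S$. We get a measure $\pi$ on $\R^2\times\R^2$ supported in $\{|x-y|\le r_1\}$, where $r_1=r+2h$. On $S$, its second marginal has density $1$ and its first has density $w=u-\zeta_g/m_1$.

Fix a unit square $Q_1\supset S$ made of cells. Call $u$ \emph{good} if there is a measure $\pi$, supported in $\{|x-y|\le r_1\}$, whose marginals on $S$ are some density $w$ and $1$, with
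\[
\|w-1\|_{L^\infty(S)}\le\eps,\qquad\|(w-u)1_S\|_{Q_1}\le C\eps s .
\]
By \eqref{sup} and Lemma \ref{noise}, $u$ is good with probability at least $n^{-4}$.

\emph{Step 2. Cutting off the coupling.} Let $\ell_1\le\ell_S/8$ be a small power of $2$, chosen below in terms of $\eps$. Let $Q$ be a square made of cells, with center $v_Q\in h\mathbb Z^2$ and side $\ell\in[s/\vartheta,2\ell_1]$. Let $0\le\phi\le1$ be smooth, supported at distance at least $c\ell$ inside $Q$, with $|\nabla^i\phi|\le C\ell^{-i}$ for $i=1,2$.

Call a pair $(\alpha,\beta)$ of nonnegative densities on $Q$ of equal mass \emph{admissible for $u$} if
\begin{equation}\label{adm}
\begin{gathered}
d_\infty(\alpha,\beta)\le r_1,\qquad\|\alpha-\phi\|_\infty\le\eps,\qquad\|\beta-\phi\|_\infty\le C_0s/\ell,\\
\|\alpha-\phi u\|_Q\le C_0\eps s .
\end{gathered}
\end{equation}
These conditions are jointly convex in $(u,\alpha,\beta)$. We claim that for $\tau\le\tau'\le Cn$, w.o.p.\ $u^{\tau'}$ has an admissible pair, with $2C_0$ in the last inequality, such that
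\begin{equation}\label{drift}
\|\beta-\phi\|_Q\le C\eps s .
\end{equation}

Divide $Q$ into $k^2$ equal squares $q$, where $k=\lceil1/\eps\rceil$. Let $\Theta(\beta)\in\R^{k^2}$ have coordinates $\frac\ell s(\beta-\phi)_q$. By \eqref{norm2}, it suffices to achieve $|\Theta(\beta)|\le2\eps$.

Let $u$ on $S$ be good. Disintegrate $\pi$ with respect to $y\in S$, and let $j(y)$ be the conditional mean of $x-y$. Thus $|j|\le r_1$. A \emph{placement} is a map $T(v)=z+\varsigma(v-v_Q)$, with $\varsigma=\pm1$ and $z\in h\mathbb Z^2\cap\frac12S$, where $\frac12S$ is concentric with $S$. There are at most $n$ placements, and each maps the cells of $Q$ to cells of $S$.

Pull $\pi$ back by $T$ and multiply by $\phi(x)$. Since $r_1=o(\ell)$, the marginals are supported in $Q$. By Taylor's formula they are
\[
\alpha_T=\phi\cdot(w\circ T),\qquad\beta_T=\phi+\varsigma\,\nabla\phi\cdot(j\circ T)+O(s^2/\ell^2).
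\]
By \eqref{norm3}, this pair is admissible for $u\circ T$ if $C_0$ is large enough.

We average $\Theta(\beta_T)$ over all placements. Dropping the Taylor remainder and replacing $j$ by its cell average $\bar j$ changes $\Theta(\beta_T)$ by at most $C_\eps(s+h)/\ell=o(1)$. Shifting the set of centers $z$ by a lattice vector of length $O(\ell)$ changes a fraction $O(\ell/\ell_S)$ of it. So the average over $z$ of $\bar j(z+\varsigma(v-v_Q))$ is $j_0+O(s\ell/\ell_S)$, with $j_0$ independent of $v$ and $\varsigma$. The contributions of $j_0$ from the two signs cancel. The average of $\Theta(\beta_T)$ thus has norm at most $C_\eps\ell_1/\ell_S+o(1)$. We choose $\ell_1$ to make this at most $\eps$.

For a unit vector $a\in\R^{k^2}$, let $\mathcal K_a$ be the set of cellwise constant functions on $Q$ that have an admissible pair with $a\cdot\Theta(\beta)\le\eps$. This set is convex. We have shown that if $u$ is good, then $u\circ T\in\mathcal K_a$ for some placement $T$. Each $u\circ T$ has the law of $u^\tau$ on $Q$, so $\PP(u^\tau\in\mathcal K_a)\ge n^{-5}$.

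By Lemma \ref{conc} and \eqref{norm1}, w.o.p.\ $u^{\tau'}$ has such a pair $(\alpha_a,\beta_a)$, with $2C_0$ in the last inequality of \eqref{adm}. This holds simultaneously for all $a$ in a fixed finite $\eps/(C_0k)$-net of the unit sphere. Note that $|\Theta(\beta_a)|\le C_0k$.

Let $p$ be the point of least norm in the convex hull of the vectors $\Theta(\beta_a)$. If $|p|>2\eps$, they all have scalar product greater than $2\eps$ with $p/|p|$. A net point $a$ near $p/|p|$ then has $a\cdot\Theta(\beta_a)>\eps$, a contradiction. So $|p|\le2\eps$, and the corresponding convex combination of the pairs proves the claim.

\emph{Step 3. Whitney squares.} Decrease $\ell_1$ so that $\rho$ oscillates by at most $\eps^2$ on sets of diameter $3\ell_1$. Cover $D$ by the maximal dyadic squares $W\subset D$ with side $\ell_W\le\ell_1$ and $\dist(W,\partial D)\ge4\ell_W$. The concentric squares $Q_W=\frac32W$ have bounded overlap, and touching squares have comparable sides. Take a smooth partition of unity $(\phi_W)$ with $\phi_W$ supported in $\frac54W$, $\phi_W\ge c$ on $W$, and $|\nabla^i\phi_W|\le C\ell_W^{-i}$ for $i=1,2$.

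Let $\mu$ come from a Poisson process of intensity $n\rho$ on $D$. To define cell averages on $D$, attach each point outside the cells contained in $D$ to the nearest such cell. By (D1) the modified cells have diameter at most $Ch$, and only cells within $Ch$ of $\partial D$ are affected. The bound \eqref{sup} still holds for $\zeta=\bar\mu-\bar\rho$.

We construct, w.o.p.\ for all $W$, nonnegative densities $\alpha_W,\beta_W$ on $Q_W$ with
\begin{equation}\label{pieces}
\begin{gathered}
\int\alpha_W=\int\beta_W=\int\phi_W\bar\mu,\qquad d_\infty(\alpha_W,\beta_W)\le r_1,\\
\|\alpha_W-\phi_W\bar\rho\|_\infty+\|\beta_W-\phi_W\bar\rho\|_\infty\le C\eps,\\
\|\alpha_W-\phi_W\bar\mu\|_{Q_W}+\|\beta_W-\phi_W\bar\rho\|_{Q_W}\le C\eps s .
\end{gathered}
\end{equation}
If $\ell_W<s/\vartheta$, take $\alpha_W=\beta_W=\phi_W\bar\mu$. This works because $\ell_W\|\zeta\|_\infty\le C\vartheta s$.

There are at most $n$ other squares. For each of them put $\rho_W=\inf_{Q_W}\rho$ and $g=(\rho-\rho_W)1_{Q_W}$. Split the process on $Q_W$ into a homogeneous part of intensity $\tau'=n\rho_W\ge\tau$ and a part of intensity $ng$. Then
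\[
\bar\mu=\rho_Wu^{\tau'}+\bar g+\zeta_g\quad\text{on }Q_W .
\]
By Lemma \ref{noise} and \eqref{norm3}, $\|\phi_W\zeta_g\|_{Q_W}\le C\eps s$ w.o.p. With $(\alpha,\beta)$ from Step 2, set
\[
\alpha_W=c_W(\rho_W\alpha+\phi_W\bar g),\qquad\beta_W=c_W(\rho_W\beta+\phi_W\bar g),
\]
where $c_W$ makes the mass equal to $\int\phi_W\bar\mu$. By \eqref{norm1} and \eqref{adm}, $|c_W-1|\le C\eps s/\ell_W$. Now \eqref{pieces} follows from \eqref{adm} and \eqref{drift}.

\emph{Step 4. Gluing.} Put $\hat\alpha=\sum_W\alpha_W$ and $\hat\beta=\sum_W\beta_W$. Then $d_\infty(\hat\alpha,\hat\beta)\le r_1$, and $\hat\alpha,\hat\beta,\bar\mu,\bar\rho$ are all at least $m/2$. For Lipschitz $f$, let $f_W$ be its mean on $Q_W$. Subtract $f_W$ in the term indexed by $W$. By \eqref{pieces}, \eqref{norm1} and bounded overlap,
\begin{equation}\label{glue}
\begin{gathered}
\Big|\int f(\hat\alpha-\bar\mu)\Big|\le C\eps s\int_D|\nabla f|,\\
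\Big|\int f(\hat\beta-\bar\rho)\Big|\le C\eps s\int_D|\nabla f|+\Big|\sum_Wf_W\int\phi_W\zeta\Big| .
\end{gathered}
\end{equation}

For the last sum we use Boman's chain condition \cite{Bom}. There is a square $W_0$ to which every $W$ is joined by a chain of distinct, consecutively touching squares $W'$, each with $Q_W\subset C_\eps W'$. Indeed, in a Lipschitz domain the center of $W$ is joined to a fixed point by a curve along which the distance to $\partial D$ is at least $c$ times the distance to the starting point. Take the squares along this curve and erase loops.

For an ordered pair $e=(W',W'')$ of touching squares, put $\ell_e=\ell_{W'}$. Let $\psi_e$ be the sum of the $\phi_W$ whose chain contains the step $e$. Then $0\le\psi_e\le1$, and $\psi_e$ is supported in $C_\eps W'$. W.o.p., for all $e$,
\[
\Big|\int\psi_e\zeta\Big|\le C_\eps\ell_et .
\]
For $\ell_e\le h$ this follows from \eqref{sup}. For the $O(n)$ other pairs it follows from Bernstein's inequality, since the variance is at most $C_\eps\ell_e^2/n$. The Poincar\'e inequality gives $|f_{W'}-f_{W''}|\le C\ell_e^{-1}\int_{Q_{W'}\cup Q_{W''}}|\nabla f|$.

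Now condition on the process having exactly $n$ points. Then $\mu$ has the law of $\nu_n$, $\int\zeta=0$, and all the events above still hold w.o.p. Telescope $f_W-f_{W_0}$ along the chains. The double sum converges absolutely because $\zeta$ is bounded, and we get
\[
\Big|\sum_Wf_W\int\phi_W\zeta\Big|=\Big|\sum_e(f_{W'}-f_{W''})\int\psi_e\zeta\Big|\le C_\eps t\int_D|\nabla f| .
\]
Since $t=o(s)$, \eqref{glue} and Lemma \ref{flux} bound $d_\infty(\bar\mu,\hat\alpha)$ and $d_\infty(\hat\beta,\bar\rho)$ by $C\eps s$. Cell averaging moves mass by at most $Ch=o(s)$. The triangle inequality gives $d_\infty(\mu,\nu)\le r+C\eps s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}(i)]
Let $m=\min_{\cD}\rho$. For the upper bound, let $\tilde\nu$ be uniform on the unit square. Put $\tilde n=\lfloor mn/(1+\delta)\rfloor$ and $r=(1+\delta)c_*s_{\tilde n}$. By \eqref{COPW} and Markov's inequality, $\PP(d_\infty(\tilde\nu,\tilde\nu_{\tilde n})\le r)$ is bounded away from zero. Proposition \ref{compare} and the Borel--Cantelli lemma give, almost surely,
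\[
\limsup_n d_\infty(\nu,\nu_n)/s_n\le(1+\delta)^{3/2}c_*/\sqrt m+\eps .
\]
Let $\delta,\eps\to0$.

For the lower bound, let $\kappa<c_*/\sqrt m$. Suppose that $\PP(d_\infty(\nu,\nu_k)\le\kappa s_k)\ge k^{-2}$ for infinitely many $k$. Apply Proposition \ref{compare} with the roles of the domains exchanged and $n=\lceil(1+\delta)mk\rceil$. For these $n$, the distance on the unit square is w.o.p.\ at most $(\kappa\sqrt{(1+\delta)m}+2\eps)s_n$. It never exceeds $\sqrt2$, so for small $\delta$ and $\eps$ this contradicts \eqref{COPW}. The probabilities are therefore summable, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\appendix
\section{Proof of Proposition \ref{counter}}

Fix a large number $T$. Here $c$ and $C$ do not depend on $T$. We construct two sequences of sample sizes. With probability tending to one, $d_\infty(\nu,\nu_n)\ge cT^{1/d}s_n$ along $n_k$, while $d_\infty(\nu,\nu_n)\le Cs_n$ along $n_k'$.

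\emph{The case $d\ge3$.} Let $\nu$ be uniform on
\[
D=\{(x',x_d):x'\in(0,1)^{d-1},\ -1<x_d<g(x')\},
\]
where $g$ is a sum of \emph{teeth} $T\min\{t,(2t-|x'-z|_\infty)_+\}$. Let $t_1$ be small and $t_{k+1}=t_k^6$. Generation $k$ has $\lfloor t_k^{-1/2}\rfloor$ teeth with $t=t_k$. Their centers $z$ lie on a fixed ray, parallel to an axis, from the center $z_*$ of the cube. They are $10t_k$ apart, at distances between $10\sqrt{t_k}$ and $20\sqrt{t_k}$ from $z_*$. The supports are disjoint, so $g$ is Lipschitz, and $1\le|D|\le2$.

Let $t=t_k$, and let $A$ be the part of a tooth of generation $k$ where $x_d\ge t$. Then $\nu(A)\ge cTt^d$ and $\nu(A^t\setminus A)\le Ct^d$. By \eqref{Iprop}, $I(\nu(A),\nu(A^t))\le Ct^d/T$. Take $n_k=\lfloor cTt^{-d}\ln(1/t)\rfloor$ with $c$ small. By \eqref{stirling}, $\nu_{n_k}(A^t)<\nu(A)$ with probability at least $t^{1/4}$. By \eqref{NA}, this happens for some tooth with probability tending to one. Then $d_\infty(\nu,\nu_{n_k})>t\ge cT^{1/d}s_{n_k}$.

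Let $D_k\subset D$ be the domain with only the first $k$ generations. For large $k$, $D\setminus D_k$ lies in the ball $F_k=B((z_*,0),t_k^{5/2})$. On any cube of side $t_k$, the function defining $D_k$ is monotone in each coordinate. Hence, if $A\subset\overline{D_k}$ and $\diam A,r\le t_k/4$, some orthant $O$ satisfies $A+(O\cap B(0,r))\subset\cD$. For such $A$, \eqref{iso} holds at radius $r$ with a constant independent of $T$.

Choose $n=n_k'$ with $s_n\sim t_k^2$. For $r=Cs_n$ with $C$ large, the points $x$ at distance more than $w_n$ from $F_k$ contribute $o(1)$ to $\Phi_n(r)$. The remaining points contribute at most $C(\ln n)^dn^{-c(T)}=o(1)$. So $r_n\le Cs_n$, and Theorem \ref{general} gives the upper bound along $n_k'$.

The orthants also give $V(x,r)\ge cr^d$ for all $x\in\cD$ and $t_k^2\le r\le t_k/4$. For large $T$, a union bound over a net then yields $R_{n_k}\le Cs_{n_k}$ with probability tending to one. Thus $d_\infty(\nu,\nu_n)/R_n\not\to1$.

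\emph{The case $d=2$.} In $D=(0,1)^2$ choose dyadic squares $S_k$ of side $\ell_k$ whose doubles are disjoint and contained in $D$. Divide $S_k$ into dyadic \emph{blocks} of side $4t_k$. The \emph{core} of a block is the concentric square of side $2t_k$. Let $\rho$ be proportional to $T$ on the cores and to $1$ elsewhere, with normalizing factor in $[\frac12,1]$. The parameters are chosen successively, with $\ell_1\gg t_1\gg\ell_2\gg\cdots$.

Let $\rho^{(k)}$ be the density formed from $S_1,\dots,S_k$ only. It is constant, and at least $\frac12$, on each square of a finite partition. In each of these squares, match a sample from $\rho^{(k)}$ to the uniform measure of the same mass. By \eqref{GTS} this moves mass by at most $Cs_n$, with probability tending to one. The resulting density differs from $\rho^{(k)}$ by $O(n^{-1/2})$ in probability, which costs $o(s_n)$ by Lemma \ref{flux}.

Fix $n_k'\ge k$ for which the total is at most $Cs_{n_k'}$ with probability at least $1-1/k$. Choose the later squares so small that $n_k'\|\rho-\rho^{(k)}\|_{L^1}\le1/k$ and, by Lemma \ref{flux}, $d_\infty(\rho,\rho^{(k)})\le s_{n_k'}$. The samples from the two densities can then be coupled to agree with probability at least $1-1/k$. This gives the upper bound along $n_k'$.

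Choose $n=n_k$ with $t_k\sim\eta\sqrt T s_n$, where $\eta$ is a small absolute constant. We may assume $\ell_k\ge n^{-1/4}$. Suppose that $d_\infty(\nu,\nu_n)\le t_k$. Mass of $\nu$ in a core cannot leave its block. So at most $Ct_k^2$ mass passes between two touching blocks, or between a block and the exterior of $S_k$. Let $f$ have mean zero on $S_k$, and let $f_b$ be its mean on the block $b$. All blocks have the same $\nu$-mass, so the Poincar\'e and trace inequalities give
\begin{align*}
\Big|\sum_bf_b\nu_n(b)\Big|&\le Ct_k^2\Big(\sum_{b,b'\text{ touching}}|f_b-f_{b'}|+\sum_{b\text{ touching }\partial S_k}|f_b|\Big)\\
&\le Ct_k\int_{S_k}|\nabla f| .
\end{align*}

Resample each point in $S_k$ uniformly in its block. Given their number $N$, which is of order $Tn\ell_k^2$ w.o.p., the new points are a uniform sample on $S_k$. Give them mass $1/n$ each, and let $\bar\mu$ be the cell average of Section \ref{plane}. As in \eqref{sup}, w.o.p.\ $\bar\mu$ is uniformly within $o(1)$ of its mean $a\ge cT$. The last display and the Poincar\'e inequality on blocks give $\|\bar\mu-a\|_*\le Ct_k$ on $S_k$.

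By Lemma \ref{flux}, the new sample is within distance $Ct_k/T+2h\le C\eta s_n/\sqrt T$ of the uniform measure. But by Theorem \ref{limit}(i) for the square, with probability tending to one that distance is at least $c\ell_ks_N\ge cs_n/\sqrt T$. For small $\eta$ these bounds are incompatible. Hence $d_\infty(\nu,\nu_{n_k})>t_k\ge c\sqrt Ts_{n_k}$ with probability tending to one. \qed

\end{document}
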